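\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
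\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curves dominated by Drinfeld modular curves]{Curves of fixed genus dominated by Drinfeld~modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09; Secondary 11G18, 11G30, 14G40}
\keywords{Drinfeld modular curve, Faltings height, harmonic cochain, gonality}

\begin{abstract}
Let $F=\F_q(T)$.
We prove that for each $g\ge 3$, only finitely many curves of genus $g$ over $F$ are separably dominated by a Drinfeld modular curve $X_1(\nn)$, the level $\nn$ being arbitrary.
For $g \ge 3$ this is the function field analogue of a conjecture of Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen.
In genus $2$ we prove finiteness for the curves that are new of their level.
The main step is an inequality between the Faltings height of a curve and the degree of a modular parameterization of it.
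As an application, we replace the fixed genus by a bound on the gonality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Heights of curves}

Let $A=\F_q[T]$ and $F=\F_q(T)$, of characteristic $p$.
For a place $v$ of $F$, put $|x|_v=q^{-\deg v \cdot \ord_v x}$, and let $\C_v$ be the completed algebraic closure of $F_v$.
Logarithms of real numbers are to the base $q$.
In a sum over the places $w$ of a finite extension $K$ of $F$, a place $w \mid v$ has weight $[K_w:F_v]/[K:F]$.

Let $C$ be a curve\footnote{Curves are smooth, projective and geometrically connected.} of genus $g\ge2$ over $F$.
Let $h(C)$ be its \defi{stable Faltings height}: the degree of the Hodge bundle of a stable model over a finite extension $K$, divided by $[K:F]$.
Let $b(C)$ be the sum of the degrees of the primes of $A$ at which $C$ has bad reduction.
Let $C_v$ be the Berkovich analytification of $C$ over $\C_v$, let $\Sigma_v\subset C_v$ be the skeleton of the stable model, and let $\delta_v$ be the total length of $\Sigma_v$.

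The letter $c$ denotes a positive constant depending only on $q$ and $g$, not always the same one.

\subsection{General facts about heights}

For $P\in C(F)$, we give the line bundles $\omega^{\otimes i}(jP)$ on $C$ their admissible metrics \cite{Zhang}, and we use the admissible intersection pairing.
For a section $s$, write $\|s\|_v$ for the supremum of its norm on $C_v$.

\begin{proposition}\label{P:facts}\hfill
\begin{enumerate}
\item\label{I:compare} We have $\sum_v\delta_v\le 12\,h(C)$ and $h(C)\le c\,\omega^2$.
\item\label{I:adjunction} We have $\omega\cdot P=-P\cdot P\ge0$.
\item\label{I:curvature} If $s$ is a nonzero section of $\omega^{\otimes i}(jP)$, then $\log\|s\|$ is subharmonic on $C_v$ away from the cycles of $\Sigma_v$ and the points of positive genus.
The section $1$ of $\OO(P)$ satisfies $\log\|1\|_v\le\delta_v$.
\item\label{I:small} For each $\epsilon>0$ there are $n\ge1$ and a nonzero section $s$ of $\omega(2P)^{\otimes n}$ over a finite extension of $F$ with $\sum_w\log\|s\|_w\le -n\left(\frac{\omega^2}{4g}-\epsilon\right)$.
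\item\label{I:moduli} There are an extension $K/F$ of degree $\le c$ and genus $\le c(1+h(C))$, and a curve over $K$ with stable reduction everywhere that becomes isomorphic to $C$ over $\overline F$.
The curves of genus $g$ over $F$ of bounded height fall into finitely many $\overline F$-isomorphism classes.
\end{enumerate}
\end{proposition}

\begin{proof}\hfill
\begin{enumerate}
\item The first inequality follows from Noether's formula.
The second is in \cite{Yuan}, in every characteristic; it also follows from \cite{Cinkir} and \cite{LSW}.
\item See \cite[\S5]{Zhang}.
\item The curvature is a multiple of Zhang's probability measure, which has no mass on separating edges or at points of genus $0$ \cite[\S3]{Zhang}.
On $\Sigma_v$, the Green function $-\log\|1\|$ has mean $0$ and slopes at most $1$ in absolute value.
It does not decrease as one moves away from $\Sigma_v$.
\item The bundle $L=\omega(2P)$ has degree $2g$, and $L^2=\omega^2$ by \eqref{I:adjunction}.
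Approximate its metrics uniformly by those of a $\Q$-line bundle on a model, and twist down by a divisor on the base of normalized degree slightly less than $\omega^2/4g$.
The result has positive self-intersection and positive degree on the fibers, so by Riemann--Roch some power of it has a section.
\item Fix a projective scheme $M$ over $\F_q$, finite and surjective over the stack $\overline{\mathcal M}_g$ \cite[2.24]{deJong}.
Then $C$ comes from a point $y\in M(\overline F)$ with $[F(y):F]\le c$; take $K=F(y)$.
A large multiple of the Hodge class minus the boundary is ample \cite{Mumford}, so the affine coordinates of $y$ in a fixed projective embedding have degree $\le c\,h(C)$.
Adjoin them to $F$ one at a time and apply Castelnuovo's inequality \cite[III.10.3]{Stichtenoth} to bound the genus of $K$.
The last assertion is Northcott's theorem for $M$. \qedhere
\end{enumerate}
\end{proof}

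\subsection{Drinfeld modular curves}

Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen conjectured that for each $g\ge2$, only finitely many curves of genus $g$ over $\Q$ are dominated over $\Q$ by some classical modular curve $X_1(N)$ \cite[Conjecture~1.1]{BGGP}.
They proved this under various restrictions on $N$, and also for \defi{new} curves, those for which the map of Jacobians factors through the new quotient of $J_1(N)$.
Their method recovers a curve from finitely many coefficients in the expansions of its differentials at a cusp, and bounds these coefficients by means of Hecke eigenvalues.

For a nonconstant monic $\nn\in A$, let $X_1(\nn)$ be the curve over $F$ that compactifies the moduli space of rank $2$ Drinfeld $A$-modules with a point of order $\nn$.
The method above does not carry over to $X_1(\nn)$, since the expansion coefficients of a Drinfeld eigenform are not its Hecke eigenvalues.
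We know of no earlier finiteness theorem for the quotients of fixed genus, even for the new ones.
The closest work that we know is that of Papikian \cite{Papikian} and P\'al \cite{Pal} on modular parameterizations of elliptic curves over function fields.
Our main result is the following.

\begin{theorem}\label{T:main}
Fix $q$ and $g\ge3$.
Up to $F$-isomorphism, there are only finitely many curves $C$ of genus $g$ over $F$ that admit a nonconstant separable $F$-morphism $X_1(\nn)\to C$ for some $\nn$.
\end{theorem}

\begin{remark}
Separability cannot be dropped.
Such a $C$ has $h(C)>0$, and its Frobenius twists, of heights $p^nh(C)$, are dominated by the same $X_1(\nn)$.
\end{remark}

Theorem~\ref{T:main} rests on an inequality that needs neither separability nor $g\ge3$.
Let $\Gamma_1(\nn)$ be the group of matrices in $\GL_2(A)$ whose first column is congruent to $\binom10$ modulo $\nn$.
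Let $D(\nn)$ be the index of its image in $\PGL_2(A)$.

\begin{theorem}\label{T:height}
Let $\pi\colon X_1(\nn)\to C$ be a nonconstant $F$-morphism to a curve of genus $g\ge2$, and put
\[
 N:=q^2+h(C)+\sum_{\pp\mid\nn}\deg\pp .
\]
Then
\[
 h(C)+b(C)\le c\,(\log N)^c\,\frac{\deg\pi}{D(\nn)}.
\]
\end{theorem}

We have not been able to prove Theorem~\ref{T:main} for $g=2$; see Remark~\ref{R:genus 2}.
In that case we obtain only the following.

\begin{corollary}\label{C:genus 2}
Up to $F$-isomorphism, only finitely many curves $C$ of genus $2$ admit a nonconstant separable $F$-morphism $X_1(\nn)\to C$ such that $C$ has bad reduction at every prime dividing $\nn$.
In particular, only finitely many new curves of genus $2$ are separably dominated.
\end{corollary}

\subsection{Outline of proof of main theorem}

A cycle in the graph $\Sigma_\infty$ pulls back under $\pi$ to an integer-valued automorphic form, whose Petersson norm is determined by $\deg\pi$ and the length of the cycle (Section~\ref{S:cochains}).
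In Section~\ref{S:level} we apply the Castelnuovo--Severi inequality, in its intersection-theoretic form, to the conjugates of $\pi$.
This removes the large primes of good reduction from $\nn$.
Using that inequality on the conjugates of a map to make the map descend is a known device; see \cite[\S2]{Poonen}.
Section~\ref{S:mean} uses the Rankin--Selberg method to bound the mean square of our forms on every horocycle around a cusp in terms of their Petersson norms.

Sections~\ref{S:finite} and~\ref{S:infinity} estimate the leading coefficient of $\pi$ at this cusp at each place.
The argument is in the tradition of capacity estimates for formal germs, as in \cite{BCL}.
The difficulty is that we have no bound on the ramification index of $\pi$ at the cusp.
We get around it by showing that a large ramification index forces the nonzero values of our forms near the cusp to be large, and therefore rare.
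Section~\ref{S:height} combines the estimates by the product formula to prove Theorem~\ref{T:height}.
Section~\ref{S:twists} treats twists and completes the proof of Theorem~\ref{T:main}.

\subsection{Application to curves of bounded gonality}

\begin{corollary}\label{C:gonality}
Fix $q$ and $d$.
Up to $F$-isomorphism, only finitely many curves over $F$ of genus at least $3$ and $\overline F$-gonality at most $d$ are separably dominated over $F$ by some $X_1(\nn)$.
\end{corollary}

We deduce this from Theorem~\ref{T:main} in Section~\ref{S:gonality}.

\section{Harmonic cochains}\label{S:cochains}

Let $\Omega$ be the Drinfeld upper half plane over $\C_\infty$.
Its skeleton is the Bruhat--Tits tree $\calT$, with edges of length $1$.
A ball $B\subset F_\infty$ determines a vertex of $\calT$, and also the oriented edge leading to that vertex from the next larger ball.
The $q$ maximal proper subballs of $B$ are its \defi{children}.

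A \defi{harmonic cochain} is an alternating $\C$-valued function $\phi$ on the oriented edges whose sum over the edges leaving any vertex is $0$.
We write $\phi(B)$ for its value on the edge determined by $B$; thus $\phi$ is a finitely additive measure on $F_\infty$.
For $\gamma\in\GL_2(F)$ let $\phi|\gamma=\phi\circ\gamma$.

Let $\Gamma\le\GL_2(A)$ be a congruence subgroup, and let $X_\Gamma$ be the compactification of $\Gamma\backslash\Omega$.
A $\Gamma$-invariant cochain is \defi{cuspidal} if it has finite support modulo $\Gamma$.
For cuspidal cochains define
\[
 \langle\phi,\phi'\rangle:=\frac1{V(\Gamma)}\sum_{y}\frac{\phi(y)\overline{\phi'(y)}}{\#\Gamma_y},
 \qquad V(\Gamma):=\sum_y\frac1{\#\Gamma_y}.
\]
Here $y$ runs over the edges of $\Gamma\backslash\calT$, and stabilizers are taken in $\PGL_2$.
This product is independent of $\Gamma$ and invariant under $\GL_2(F)$.
We have $V(\Gamma_1(\nn))=D(\nn)V(\GL_2(A))$.

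The curve $X_\Gamma$ is a Mumford curve.
Its real cuspidal cochains are the harmonic $1$-forms on its skeleton, and $V(\Gamma)\langle\, ,\rangle$ is their $L^2$ product, that is, the monodromy pairing \cite{GR}.

From now on we fix a nonconstant $F$-morphism $\pi\colon X_1(\nn)\to C$ with $g\ge2$.
We view it also as a $\Gamma_1(\nn)$-invariant map $\Omega\to C_\infty$, by means of the uniformization specified in Section~\ref{S:finite}.
The curve $C$ is a Mumford curve at $\infty$ too.
Regard $H:=H_1(\Sigma_\infty,\R)$ as the $g$-dimensional space of harmonic $1$-forms on $\Sigma_\infty$, with the $L^2$ product.
Each $\eta\in H$ pulls back to a cuspidal cochain $\pi^*\eta$.
Since $\pi_*$ is adjoint to $\pi^*$ and $\pi_*\pi^*=\deg\pi$, we have
\begin{equation}\label{E:norm}
 V(\Gamma_1(\nn))\,\|\pi^*\eta\|^2=(\deg\pi)\|\eta\|^2 .
\end{equation}
If $\eta$ is integral, then there is an analytic unit $\theta_\eta$ on the Schottky cover of $C_\infty$ such that $\eta$ is the slope of $\log|\theta_\eta|$ \cite{MD}.
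In that case $\pi^*\eta$ is the slope of $\log|\theta_\eta|$ composed with a lift of $\pi$, so it is $\Z$-valued.

\begin{lemma}\label{L:Hurwitz}
If $\pi$ is separable, then $(g-1)\deg\pi\le D(\nn)$.
\end{lemma}

\begin{proof}
By the Hurwitz formula it suffices to bound the genus of $X_1(\nn)$ by $D(\nn)$.
This genus is the first Betti number of $\Gamma_1(\nn)\backslash\calT$.
The graph $\GL_2(A)\backslash\calT$ is a half-line with vertices $v_0,v_1,\dots$, and for $n\ge1$ each vertex above $v_n$ lies on exactly one edge above $[v_n,v_{n+1}]$ \cite[II.1.6]{Serre}.
So deleting the at most $D(\nn)$ edges above $[v_0,v_1]$ leaves a forest.
\end{proof}

Fix a prime $\ell\ne p$ and an isomorphism $\overline\Q_\ell\simeq\C$.
We use Drinfeld's reciprocity law in the following form \cite{Drinfeld,GR}.
The cuspidal cochains decompose orthogonally according to the cuspidal automorphic representations $\Pi$ of $\GL_2$ that are Steinberg at $\infty$.
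The group $H^1(X_1(\nn)_{\overline F},\overline\Q_\ell)$ decomposes compatibly, and its $\Pi$-part is a sum of copies of an irreducible $2$-dimensional Galois representation $V_\Pi$ that determines $\Pi$.
Inertia at $\infty$ acts on $V_\Pi$ unipotently and nontrivially.
At a prime $\pp$, the representations $V_\Pi$ and $\Pi$ are ramified or unramified together.
In the unramified case, the Hecke parameters $\alpha_\pp,\beta_\pp$ have absolute value $|\pp|^{1/2}$, where $|\pp|:=q^{\deg\pp}$, and their ratio is the ratio of the Frobenius eigenvalues.

Say that $\Pi$ \defi{occurs in $C$} if $V_\Pi$ occurs in $H^1(C_{\overline F},\overline\Q_\ell)$.
At most $g$ representations occur in $C$, and $\pi^*H$ lies in the sum of their isotypic parts.
They are unramified at the primes of good reduction of $C$.

\section{Lowering the level}\label{S:level}

Let $\eta_1,\dots,\eta_g$ be an orthonormal basis of $H$, and let $\Phi$ be the vector-valued cochain $(\pi^*\eta_1,\dots,\pi^*\eta_g)$.

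\begin{lemma}\label{L:gap}
If $\gamma\in\GL_2(F)$ and $\pi\circ\gamma\ne\pi$, then $\langle\Phi|\gamma,\Phi\rangle\le\|\Phi\|^2/g$.
\end{lemma}

\begin{proof}
View $\pi$ and $\pi':=\pi\circ\gamma$ as morphisms from a common $X_\Gamma$.
Formula \eqref{E:norm} holds for $\Gamma$ too, so they have the same degree $m$, and $V(\Gamma)\|\Phi\|^2=gm$.
Their graphs are distinct, so their intersection number $2m-\Tr(\pi_*\pi'^*\mid H^1(C))$ is nonnegative.
Since the Jacobian of $C$ is totally degenerate, this trace is twice the trace on $H$.
The trace on $H$ is $V(\Gamma)\langle\Phi|\gamma,\Phi\rangle$.
\end{proof}

\begin{proposition}\label{P:level}
There is an absolute constant $c_0$ with the following property.
Suppose that $g\ge3$, that $\pp\mid\nn$ is a prime of good reduction of $C$, and that $|\pp|>c_0$.
Then $\pi$ factors over $F$ through one of the two degeneracy maps $X_1(\nn)\to X_1(\nn/\pp)$.
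\end{proposition}

\begin{proof}
Write $\nn=\pp^r\mm$ with $\pp\nmid\mm$.
Let $G_j:=\Gamma_1(\mm)\cap\Gamma_0(\pp^j)$, where $\Gamma_0(\pp^j)$ consists of the matrices that are upper triangular modulo $\pp^j$.
Let $\varpi:=\left(\begin{smallmatrix}\pp&0\\0&1\end{smallmatrix}\right)$.
The representations occurring in $C$ are unramified at $\pp$, so the theory of oldforms \cite{Casselman} gives
\[
 \Phi=\sum_{j=0}^r\Psi_j|\varpi^j
\]
with each $\Psi_j$ cuspidal and invariant under $G_0$.
In particular $\Phi$ is $G_r$-invariant, and by Lemma~\ref{L:gap} so is $\pi$.

The bound for tempered spherical functions gives
\[
 |\langle\Psi_i|\varpi^i,\Psi_j|\varpi^j\rangle|\le(|i-j|+1)\,|\pp|^{-|i-j|/2}\,\|\Psi_i\|\,\|\Psi_j\|.
\]
Put $\epsilon:=2\sum_{n\ge1}(n+1)|\pp|^{-n/2}$; we may assume that $\epsilon<1$.
Then the squared norm of any subsum of $\sum\Psi_j|\varpi^j$ lies between $1-\epsilon$ and $1+\epsilon$ times the corresponding sum of the $\|\Psi_j\|^2$.

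Let $\Phi'':=\Psi_r|\varpi^r$ and $\Phi':=\Phi-\Phi''$.
Then $\Phi'$ is invariant under $G':=G_{r-1}$, and $\Phi''$ is invariant under $G'':=\varpi^{-1}G_{r-1}\varpi$.
Let $E'$ and $E''$ be the operators of averaging over $G'$ and $G''$.
We have $\|\Phi\|^2=\langle E'\Phi,\Phi'\rangle+\langle E''\Phi,\Phi''\rangle$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{E:lower}
 \|E'\Phi\|^2+\|E''\Phi\|^2\ge\frac{\|\Phi\|^4}{\|\Phi'\|^2+\|\Phi''\|^2}\ge\frac{1-\epsilon}{1+\epsilon}\,\|\Phi\|^2 .
\end{equation}

Next we check that $G_r$ is a maximal subgroup of index at least $|\pp|$ in each of $G'$ and $G''$.
If $r=1$, the action on the cosets is the doubly transitive action on $\PP^1(A/\pp)$.
If $r\ge2$, it is an affine action on $A/\pp$ that includes all translations and all multiplications by nonzero squares.
This action is primitive, because the squares generate $A/\pp$ additively.

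Suppose that $\pi$ is invariant under neither $G'$ nor $G''$.
Then its stabilizer in each of them is $G_r$.
Lemma~\ref{L:gap} gives
\[
 \|E'\Phi\|^2=\langle E'\Phi,\Phi\rangle\le\left(\frac1{|\pp|}+\frac1g\right)\|\Phi\|^2,
\]
and likewise for $E''$.
Since $2/g<1$, this contradicts \eqref{E:lower} once $|\pp|$ is large enough.

Hence $\pi$ factors over $\C_\infty$ through the degeneracy map induced by $z\mapsto z$ or by $z\mapsto\pp z$.
The degeneracy maps are defined over $F$, so the factorization, being unique, is defined over $F$.
\end{proof}

\begin{remark}\label{R:genus 2}
For $g=2$, the upper and lower bounds in this proof have the same limit as $|\pp|\to\infty$, and there is no contradiction.
This is the only place where we need $g\ge3$.
\end{remark}

\section{Mean values on horocycles}\label{S:mean}

Let $B_0:=\{x\in F_\infty:|x|\le q^{-1}\}$, so $F_\infty=A\oplus B_0$.
Let $\calB_j$ be the set of the $q^j$ subballs of $B_0$ of radius $q^{-j-1}$; we say that these have \defi{depth} $j$.
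For a cuspidal cochain $\phi$ for $\Gamma_1(\nn)$, put
\[
 M_j(\phi):=q^{-j}\sum_{B\in\calB_j}|\phi(B)|^2 .
\]
Let $N$ be as in Theorem~\ref{T:height}.

\begin{lemma}\label{L:Cesaro}
The Ces\`aro means of the sequence $M_j(\phi)$ tend to $\|\phi\|^2$.
\end{lemma}

\begin{proof}
Consider the non-backtracking random walk on the oriented edges of $\calT$, started at the edge determined by $B_0$.
Then $M_j(\phi)$ is the expected value of $|\phi|^2$ at time $j$.
The walk descends to a Markov chain on the oriented edges modulo $\Gamma=\Gamma_1(\nn)$, and the weights $1/\#\Gamma_y$ form a finite stationary measure of full support.
So each communicating class is closed under passing to successors and to predecessors.
As $q\ge2$, any two oriented edges of $\calT$ are linked by such moves.
Thus the chain is irreducible and positive recurrent, and the ergodic theorem applies.
\end{proof}

\begin{lemma}\label{L:Deligne}
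Suppose that $\Pi$ occurs in $C$, and let $\Ad$ be the sheaf of trace-zero endomorphisms of $V_\Pi$ on $U:=\operatorname{Spec}A[1/\nn]$.
Then for all $j\ge1$,
\[
 \Bigl|\sum_{x\in U(\F_{q^j})}\Tr(\operatorname{Frob}_x\mid\Ad)\Bigr|\le cNq^{j/2}.
\]
\end{lemma}

\begin{proof}
The geometric monodromy group of $V_\Pi$ acts semisimply and contains a nontrivial unipotent element, so it contains $\SL_2$.
Hence $\Ad$, which is pure of weight $0$, has only an $H^1_c$.
By Deligne's theorem \cite{Deligne}, it suffices to prove that $\dim H^1_c\le cN$.

Take $K$ as in Proposition~\ref{P:facts}\eqref{I:moduli}.
Over $K$, the curve $C$ is a twist of a curve with stable reduction everywhere.
So an element of a wild inertia group of $K$ acts on $H^1(C_{\overline F})$ as some automorphism of $C_{\overline F}$ does.
Its action therefore commutes with that of an open subgroup of the Galois group, and so is scalar on $V_\Pi$.
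Thus $\Ad$ becomes tame on the normalization $U'$ of $U$ in $K\overline\F_q$.
The curve $U'$ has genus $\le cN$ and has at most $cN$ punctures.
By the Grothendieck--Ogg--Shafarevich formula, $\dim H^1_c(U',\Ad)\le cN$.
Finally, $H^1_c(U_{\overline\F_q},\Ad)$ injects into $H^1_c(U',\Ad)$.
\end{proof}

\begin{proposition}\label{P:mean}
For all $\phi\in\pi^*H$ and $j\ge0$, we have $M_j(\phi)\le c(\log N)^c\|\phi\|^2$.
\end{proposition}

\begin{proof}
The cochain $\phi$ is an orthogonal sum of at most $g$ isotypic components.
So it suffices to prove the bound for any $\Gamma_1(\nn)$-invariant $\phi$ belonging to a single $\Pi$ that occurs in $C$.

Fix a character $\psi$ of $F_\infty$ for which $A$ is its own annihilator.
For $\mm\in A$, put $a_\mm:=\int_{B_0}\psi(\mm x)\,d\phi(x)$.
Cuspidality gives $a_0=0$, and Plancherel's formula gives
\[
 M_j(\phi)=q^{-2j}\sum_{\deg\mm<j}|a_\mm|^2 .
\]
Every nonzero element of $A$ is uniquely a product $\dd\mm$, where $\mm$ is monic and prime to $\nn$, and all prime factors of $\dd$ divide $\nn$.
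Since $\phi$ is an eigenvector of the Hecke operators away from $\nn$, we have $a_{\dd\mm}=a_\dd\lambda_\mm$, where $\lambda$ is multiplicative and $\sum_n\lambda_{\pp^n}X^n=(1-\alpha_\pp X)^{-1}(1-\beta_\pp X)^{-1}$.
Therefore
\[
 M_j(\phi)=\sum_{i=0}^j r_{j-i}u_i,\qquad\text{where}\quad
 r_n:=q^{-2n}\sum_{\deg\dd<n}|a_\dd|^2,\quad
 u_i:=q^{-2i}\sum_{\deg\mm=i}|\lambda_\mm|^2 .
\]

With $x_\pp:=(z/q)^{\deg\pp}$, we have $\prod_\pp(1-x_\pp)=1-z$.
The Rankin--Selberg identity then gives
\[
 G(z):=(1-z)\sum_iu_iz^i
 =\prod_{\pp\mid\nn}(1-x_\pp)\prod_{\pp\nmid\nn}\frac{1-x_\pp^2}{\det(1-x_\pp\operatorname{Frob}_\pp\mid\Ad)}.
\]
Write $G(z)=\exp\sum_{j\ge1}g_jz^j/j$.
The trivial estimate and Lemma~\ref{L:Deligne} give $|g_j|\le c\min(1,Nq^{-j/2})$.
Hence
\[
 \Lambda:=\exp\sum_{j\ge1}|g_j|/j\le c(\log N)^c .
\]
The coefficients of $G$ have absolute sum at most $\Lambda$, and the $u_i$ are their partial sums.
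So $u_i\le\Lambda$ for all $i$, and $u_i\to G(1)\ge\Lambda^{-1}$.
Fatou's lemma and Lemma~\ref{L:Cesaro} give
\[
 \Lambda^{-1}\sum_nr_n\le\liminf_jM_j(\phi)\le\|\phi\|^2 .
\]
Thus $M_j(\phi)\le\Lambda\sum_n r_n\le\Lambda^2\|\phi\|^2$.
\end{proof}

\section{The cusp at the finite places}\label{S:finite}

Let $\rho$ be the Carlitz module, let $\xi A$ be its lattice, and let $\exp_\rho$ be its exponential.
Thus $|\xi|=q^{q/(q-1)}$.
To $z\in\Omega$ attach the Drinfeld module with lattice $\xi(A+A\nn z)$, together with the point of order $\nn$ given by $\xi z$.
This identifies $X_{\Gamma_1(\nn)}$ with $X_1(\nn)$ over $\C_\infty$.

Put $t:=1/\exp_\rho(\xi z)$.
The Drinfeld module attached to $z$ is the quotient of $\rho$ by the lattice $\{\rho_{a\nn}(1/t):a\in A\}$, and the marked point is the image of $1/t$.
For $a\ne0$ we have $1/\rho_{a\nn}(1/t)\in t^{|a\nn|}A[[t]]$.
So the coefficients of the module and the marked point lie in $A((t))$; this is the usual Tate--Drinfeld construction (see \cite{Gekeler}).
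Consequently the $t$-expansion of every function in $F(X_1(\nn))$ is a quotient of two elements of $A[[t]]$.

Composing with $\pi$, we get a nonconstant morphism
\[
 f\colon\operatorname{Spec}F[[t]]\to C,
\]
given in a projective embedding by coordinates in $A[[t]]$.
For each finite place $v$, it therefore defines an analytic map from the open unit disc over $\C_v$ to $C_v$.
Let $P:=f(0)\in C(F)$, and let $e\ge1$ be the ramification index of $f$ at $t=0$.

If $s$ is a nonzero section of a line bundle $L$ on $C$, then
\[
 f^*s=\operatorname{lc}(s)\,t^{e\ord_Ps}+\cdots
\]
for a nonzero element $\operatorname{lc}(s)$ of the fiber of $L$ at $P$.

\begin{lemma}\label{L:disc}
For finite $v$, the image of the open unit disc under $f$ does not meet $\Sigma_v$.
\end{lemma}

\begin{proof}
Otherwise the closed set $f^{-1}(\Sigma_v)$ contains a point $x$ that is minimal for the usual partial order on the disc.
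By L\"uroth's theorem, $f(x)$ has genus $0$, so at least two branches at $f(x)$ lie along $\Sigma_v$.
Each of them is the image of a branch at $x$, and only one branch at $x$ points toward the boundary.
So $f^{-1}(\Sigma_v)$ has points below $x$, a contradiction.
\end{proof}

The component of $C_v-\Sigma_v$ containing $P$ is an open disc.
Choose a coordinate $z_v$ that identifies it with the open unit disc and vanishes at $P$.
By Lemma~\ref{L:disc}, $z_v\circ f=c_et^e+\cdots$ has integral coefficients.
Define
\[
 \kappa_v:=-\log|c_e|_v\ge0,\qquad\kappa:=\sum_{v\ne\infty}\kappa_v .
\]

\begin{proposition}\label{P:finite}
Let $v$ be a finite place, and let $s$ be a nonzero section of $\omega^{\otimes i}(jP)$ over $\C_v$.
Then $\log\|\operatorname{lc}(s)\|\le\log\|s\|_v-\kappa_v\ord_Ps$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:facts}\eqref{I:curvature}, the function $\log\|s/z_v^{\ord_Ps}\|$ is subharmonic on the disc around $P$.
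Apply the maximum principle, and substitute $z_v=c_et^e+\cdots$.
\end{proof}

\begin{lemma}\label{L:bad}
We have $b(C)\le c\,(h(C)+\kappa)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:facts}\eqref{I:compare}, it suffices to show that $\deg v\le c(\delta_v+\kappa_v)$ at each finite place $v$ of bad reduction.
Choose a Galois extension $K/F_v$ of degree $\le c$ over which $C$ has a stable model $\mathcal C$.
If $\mathcal C$ is not smooth, then $\delta_v\ge(\deg v)/[K:F_v]$.

Suppose that $\mathcal C$ is smooth.
We may take $z_v$ to be defined over $K$, so it is enough to show that $\kappa_v\ne0$.
The map $f$ extends to a morphism $\operatorname{Spec}\OO_K[[t]]\to\mathcal C$, which is $\Gal(K/F_v)$-equivariant because $f$ is defined over $F$.
If $\kappa_v=0$, this morphism is dominant on special fibers.
Then inertia acts trivially on the special fiber of $\mathcal C$, and hence on $H^1(C_{\overline F})$.
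By \cite[Theorem~2.4]{DM}, $C$ has stable reduction over $F_v$.
That reduction is smooth, contrary to the choice of $v$.
\end{proof}

\section{The cusp at the infinite place}\label{S:infinity}

Let $x:=1/t$, let $J$ be the compact set $\exp_\rho(\xi B_0)$, and let $W$ be the complement of $J$ in the Berkovich $x$-line $\PP^1$ over $\C_\infty$.
Then $A\backslash\Omega=W-\{\infty\}$, so $f$ extends to an analytic map $f\colon W\to C_\infty$.

On the disc $|z|<1$, the map $z\mapsto\exp_\rho(\xi z)$ multiplies all distances by $|\xi|$.
So it embeds the rooted tree of subballs of $B_0$ isometrically in $W$.
At the root $B_0$ we have $\log|t|=-R$, where
\[
 R:=\frac1{q-1}.
\]
Note that $R=\sum_{j\ge1}q^{-j}$ is also the resistance of this tree between its root and its ends, if each edge has resistance $1$.

\begin{lemma}\label{L:large values}
Let $\eta\in H$ be integral, let $\phi=\pi^*\eta$, and let $B\in\calB_j$ with $j\ge1$.
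Then either $\phi(B)=0$ or $|\phi(B)|\ge e/q^j$.
\end{lemma}

\begin{proof}
Since $W$ is simply connected, $f$ lifts to the Schottky cover.
Pulling back $\theta_\eta$ and rescaling, we obtain a unit $\theta$ on $W$ with $\theta=1+O(t^e)$ such that the slopes of $\log|\theta|$ are given by $\phi$.

For $B'\in\calB_k$, let $x_{B'}$ be the image under $z\mapsto\exp_\rho(\xi z)$ of the unique point of $B'\cap T^{-k}A$.
A unit on $W$ is determined up to a constant by its slopes, and
\begin{equation}\label{E:product}
 \theta=\lim_{k\to\infty}\prod_{B'\in\calB_k}(x-x_{B'})^{-\phi(B')}
\end{equation}
uniformly on affinoids \cite[\S2.7]{FvdP}.
The exponents in each product sum to $-\phi(B_0)=0$.

Consider the interpolation polynomial
\[
 Q(x):=\prod_{B'\in\calB_j,\ B'\ne B}\frac{x-x_{B'}}{x_B-x_{B'}},
\]
of degree $d=q^j-1$.
We have $|Q-1|\le q^{-1}$ on the part of $J$ coming from $B$.
The nodes $x_{B'}$ for $B'\in\calB_j$ form an additive group.
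Hence on the part of $J$ coming from any other $B'\in\calB_j$, we have $|Q(x)|=|x-x_{B'}|/|x_B-x_{B'}|\le q^{-1}$.

Now let $\Theta(y):=\prod_{Q(x)=y}\theta(x)$, a unit on the affinoid $\{|y|\ge1,\ |y-1|\ge1\}$.
By \eqref{E:product}, it is the limit of the products $\prod(y-Q(x_{B'}))^{-\phi(B')}$.
So it has absolute value $1$, and its reduction is $(1-1/y)^{-\phi(B)}$.
On the other hand, $|\theta(x)-1|=O(|x|^{-e})$ as $x\to\infty$, so $\Theta-1$ vanishes to order at least $e/d$ at $y=\infty$.
The same is then true of $(1-1/y)^{-\phi(B)}-1$.
If $\phi(B)\ne0$, this is a nonconstant rational function of degree $|\phi(B)|$, so $|\phi(B)|\ge e/d$.
\end{proof}

Choose a spanning tree in $\Sigma_\infty$.
The corresponding $g$ fundamental cycles are integral elements of $H$ of squared norm at most $\delta_\infty$, and their supports cover every cycle of $\Sigma_\infty$.
Let $\phi_1,\dots,\phi_g$ be their pullbacks, and define $\sigma>0$ by
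\[
 \sigma^2:=\sup_j\sum_{i=1}^gM_j(\phi_i).
\]
Proposition~\ref{P:mean}, formula \eqref{E:norm} and Proposition~\ref{P:facts}\eqref{I:compare} give
\begin{equation}\label{E:sigma}
 \sigma^2\le c\,(\log N)^c\,h(C)\,\frac{\deg\pi}{D(\nn)}.
\end{equation}

\begin{proposition}\label{P:infinity}
Let $s$ be a nonzero section of $\omega^{\otimes i}(jP)$ over $\C_\infty$.
Then
\[
 \log\|\operatorname{lc}(s)\|\le\log\|s\|_\infty+c\,\sigma\ord_Ps .
\]
\end{proposition}

\begin{proof}
Let $k\ge0$ be the least integer with $q^k\ge e/\sigma$.
Call a ball $B$ \defi{active} if $\phi_i(B)\ne0$ for some $i$.
Follow each path down from the root, and stop at the first vertex that has an active child or has depth $k$.
This yields a finite tree $\calS$, whose \defi{leaves} are the stopping vertices.
Every other vertex of $\calS$ has all its children in $\calS$, and the $\phi_i$ vanish on all edges of $\calS$.
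Put
\[
 Z:=\sum_{B\text{ a leaf}}q^{-2\operatorname{depth}(B)}.
\]

\emph{Step 1: $eZ\le(q^4+1)\sigma$.}
The leaves of depth $k$ contribute at most $q^{-k}\le\sigma/e$ to $Z$.
If $k=0$ we are done, so assume $k\ge1$; then $q^k\le qe/\sigma$.
By Lemma~\ref{L:large values} and the definition of $\sigma$, there are at most $\sigma^2q^{3j+3}/e^2$ active balls of depth $j+1$.
For $j<k$, this also bounds the number of leaves of depth $j$.
These leaves contribute at most
\[
 \sum_{j<k}\sigma^2q^{j+3}/e^2\le\sigma^2q^{k+3}/e^2\le q^4\sigma/e .
\]

\emph{Step 2: the resistance $R'$ of $\calS$ between the root and the set of leaves satisfies $R-R'\le4Z$.}
If the root is a leaf, then $R'=0$ and $Z=1$, and the claim is clear.
Otherwise consider the potential that equals $0$ at the leaves and $q^{-j}$ at the other vertices of depth $j$.
The edges not ending in a leaf have total energy at most $\sum_{j\ge1}q^j(q-1)^2q^{-2j}=1/R$.
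The remaining edges have total energy $q^2Z$.
Dirichlet's principle gives $1/R'\le1/R+q^2Z$.
Since $R'\le R$, we get $R-R'\le R^2q^2Z\le4Z$.

\emph{Step 3: subharmonicity.}
Remove the leaves from $W$, and let $W'$ be the component containing $t=0$.
It is the union of the set $\calS-\{\text{leaves}\}$ and open discs.
On $W'$, the units attached to the fundamental cycles have constant absolute value.
The nonconstant map $f$ is open, and $|\theta_\eta|$ is not locally constant at any point above the support of $\eta$.
So $f(W')$ meets no cycle of $\Sigma_\infty$.
There are no points of positive genus on $C_\infty$.
By Proposition~\ref{P:facts}\eqref{I:curvature}, the function
\[
 u:=\log\|f^*s\|-\log\|s\|_\infty\le0
\]
is therefore subharmonic on $W'$.

\emph{Step 4: the maximum principle.}
Let $n:=e\ord_Ps$.
On the disc $|t|<q^{-R}$, the function $u-n\log|t|$ is subharmonic.
Hence
\begin{equation}\label{E:disc}
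 \log\|\operatorname{lc}(s)\|-\log\|s\|_\infty\le u(B_0)+nR,
\end{equation}
and the slope of $u$ from the root into this disc is at most $-n$.
The slope of $u$ into any other open disc in $W'$ is at most $0$.
So $u$ is convex on the edges of $\calS$, and at each vertex $B$ that is not a leaf,
\[
 \sum_{B'\text{ adjacent to }B\text{ in }\calS}\bigl(u(B')-u(B)\bigr)\ge
 \begin{cases}n&\text{if }B=B_0,\\0&\text{otherwise.}\end{cases}
\]
Add to $u$ the potential, vanishing at the leaves, of a current $n$ flowing from the root to the leaves.
The sum is subharmonic on the graph $\calS$ and nonpositive at the leaves, so $u(B_0)+nR'\le0$.
By Steps 2 and~1, the right side of \eqref{E:disc} is at most
\[
 n(R-R')\le4eZ\ord_Ps\le4(q^4+1)\,\sigma\ord_Ps . \qedhere
\]
\end{proof}

\section{The height inequality}\label{S:height}

Put
\[
 \mathcal H(\pi):=h(C)+b(C)+\omega\cdot P+\kappa .
\]
All four terms are nonnegative, so the following proposition contains Theorem~\ref{T:height}.

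\begin{proposition}\label{P:height}
We have $\mathcal H(\pi)\le c\,(\log N)^c\,(\deg\pi)/D(\nn)$.
\end{proposition}

\begin{proof}
Let $s$ be a nonzero section of $L=\omega^{\otimes i}(jP)$ over a finite extension of $F$.
By the product formula, the sum of $\log\|\operatorname{lc}(s)\|$ over all places is $-L\cdot P$.
So Propositions~\ref{P:finite} and~\ref{P:infinity} give
\begin{equation}\label{E:global}
 -L\cdot P\le\sum_w\log\|s\|_w+(c\sigma-\kappa)\ord_Ps .
\end{equation}

First take $s$ as in Proposition~\ref{P:facts}\eqref{I:small}.
Then $-L\cdot P=n\,\omega\cdot P$ and $\ord_Ps\le2gn$.
Discarding $\kappa$, dividing by $n$, and letting $\epsilon\to0$, we get
\[
 \omega\cdot P+\frac{\omega^2}{4g}\le c\sigma .
\]
By Proposition~\ref{P:facts}\eqref{I:compare} and~\eqref{I:adjunction}, the quantities $\omega\cdot P$, $h(C)$ and $\sum_v\delta_v$ are all at most $c\sigma$.

Next take $L=\OO(P)$ and $s=1$.
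Then \eqref{E:global} and Proposition~\ref{P:facts}\eqref{I:curvature} give $\kappa\le\sum_v\delta_v+c\sigma\le c\sigma$.
With Lemma~\ref{L:bad} we conclude that $\mathcal H(\pi)\le c\sigma$.

Square this inequality, apply \eqref{E:sigma}, and use $h(C)\le\mathcal H(\pi)$.
\end{proof}

\section{Twists, and the proof of Theorem~\ref{T:main}}\label{S:twists}

Because of wild ramification, a curve in characteristic $p$ can have infinitely many twists with good reduction outside a given finite set.
So bounds on $h(C)$ and $b(C)$ are not quite enough.
We use the bound on $\kappa$ as well.

\begin{proposition}\label{P:twists}
Fix $g\ge2$ and $\mathcal H_0>0$.
Up to $F$-isomorphism, only finitely many curves $C$ of genus $g$ admit a nonconstant $F$-morphism $\pi\colon X_1(\nn)\to C$, for some $\nn$, with $\mathcal H(\pi)\le\mathcal H_0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:facts}\eqref{I:moduli}, we may fix one such curve $C_0$ and consider only its twists $C$.
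For each of them choose an isomorphism $\iota\colon C\to C_0$ over a separable closure of $F$.
The points $P_0:=\iota(P)$ have bounded degree, and they have bounded height since $\omega\cdot P\le\mathcal H_0$.
So we may fix $P_0$ too.

Choose a finite separable extension $K_0/F$ over which $P_0$ and all automorphisms of $C_0$ are defined, and over which $C_0$ has split stable reduction.
Let $K:=K_0(\iota)$.
Then $K/K_0$ is Galois of bounded degree.
For $\tau\ne1$ in $\Gal(K/K_0)$, the automorphism $a_\tau:=\tau(\iota)\circ\iota^{-1}$ of $C_0$ is nontrivial and fixes $P_0$.
It suffices to bound the discriminant of $K/K_0$.
Indeed, there are then only finitely many possible $K$ \cite[\S8.23]{Goss}, and each of them splits only finitely many twists.

The scheme of isomorphisms between two stable curves is finite and unramified \cite[Theorem~1.11]{DM}.
Hence $K/K_0$ is unramified wherever both $C$ and $C_0$ have stable reduction.
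They do at $\infty$, where inertia acts unipotently on their cohomology.
Since $b(C)\le\mathcal H_0$, only a fixed finite set of finite places of $K_0$ remains.

Let $w$ be one of these places, and complete $K$ at a place above it.
Choose the coordinate $z$ on the disc around $P_0$, as in Section~\ref{S:finite}, to be defined over $(K_0)_w$.
Then $y:=z\circ\iota\circ f$ is a power series in $t$ with integral coefficients in the completion of $K$.
It maps the open unit disc onto an open disc around $0$ of radius at least $q^{-\kappa}\ge q^{-\mathcal H_0}$.

Let $\tau\ne1$ lie in the inertia group.
Then $\tau(y)=a_\tau(y)$, where $\tau$ acts on the coefficients and $a_\tau$ is viewed as a power series in $z$.
There are only finitely many possibilities for the nonzero series $a_\tau(z)-z$.
So its supremum on $|z|<q^{-\mathcal H_0}$ exceeds some $\epsilon>0$ independent of $C$ and $\tau$.
Hence some coefficient $y_n$ of $y$ satisfies $|\tau(y_n)-y_n|>\epsilon$.
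This bounds the breaks of the lower ramification filtration, and therefore the different, at $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Given $C$, choose a nonconstant separable $\pi\colon X_1(\nn)\to C$ with $\deg\nn$ minimal.
If $\pi$ factors through a degeneracy map, then the induced map to $C$ is again separable.
So by Proposition~\ref{P:level}, each prime $\pp\mid\nn$ either is a prime of bad reduction or satisfies $|\pp|\le c_0$.
Thus $N\le c+\mathcal H(\pi)$.
Proposition~\ref{P:height} and Lemma~\ref{L:Hurwitz} give
\[
 \mathcal H(\pi)\le c\,\bigl(\log(c+\mathcal H(\pi))\bigr)^c .
\]
Hence $\mathcal H(\pi)$ is bounded in terms of $q$ and $g$.
Apply Proposition~\ref{P:twists}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:genus 2}]
The hypothesis gives $N\le q^2+\mathcal H(\pi)$ directly, and we conclude as before.
If $C$ is new of level $\nn$, then the representations occurring in $C$ are ramified at every prime dividing $\nn$, so the hypothesis holds.
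\end{proof}

\section{Bounded gonality}\label{S:gonality}

\begin{proof}[Proof of Corollary~\ref{C:gonality}]
Cornelissen, Kato and Kool \cite{CKK} proved that the $\overline F$-gonality of $X_1(\nn)$ is at least $c_1D(\nn)$, where $c_1>0$ depends only on $q$.
Suppose that $\pi\colon X_1(\nn)\to C$ is separable, and that $C$ has genus $g\ge3$ and $\overline F$-gonality at most $d$.
By Lemma~\ref{L:Hurwitz},
\[
 d\deg\pi\ge c_1D(\nn)\ge c_1(g-1)\deg\pi .
\]
So $g\le1+d/c_1$.
Apply Theorem~\ref{T:main} to each of the finitely many possible genera.
\end{proof}

\end{document}
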